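\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HH}{\mathbb{H}}
\begin{document}
\title{Can spacetime ever become absolutely Lorentzian?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Once the scale factor is pre-gauged to serve as the time $t$, the metric signature becomes a quantum observable. Davidson and Yellin found that the Euclidean probability $P_E$ of a Gaussian packet falls as $\exp(-{\rm const}\cdot t^8)$, in a dilaton model with no general relativistic limit. We supply that limit by a cubic potential, solve the quantum evolution exactly, and prove that
(i) For every state, $P_E(t)$ tends to zero but never vanishes after the initial instant,
(ii) A decay law $P_E\leq e^{-M(t)}$, with $M$ non-decreasing, is attainable if and only if $\int^\infty M\,dt/t^2<\infty$, so that even exponential decay is impossible, and
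(iii) The Gaussian packet decays only as $\exp(-{\rm const}\cdot\sqrt t)$.
Whatever the dynamics, excluding anti-gravity makes $P_E$ the average of a Fermi-Dirac function of the expansion rate.
\end{abstract}

\maketitle

\noindent\textbf{Mini introduction}\smallskip

Whether the Lorentzian signature survives quantization is an old question. In the no-boundary \cite{HH} and tunneling \cite{Vil} proposals, the size of the universe decides which signature it has. Signature change has been studied for classical solutions, in general relativity \cite{DT} and in scalar-tensor gravity \cite{Hey}, and by means of a dynamical Wick angle \cite{Gre}. A Born probability for the local signature has recently been evaluated in the free graviton vacuum \cite{Sha}. Our point of departure is the mini superspace of Davidson and Yellin (DY) \cite{DY}, in which both signatures coexist at every radius. They suggested that some Euclidean admixture may be unavoidable. We prove this in an extension of their model, and find how fast the admixture can disappear.

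Consider the dilaton action
\begin{equation}
{\cal S}\propto-\int\big(\phi{\cal R}+V(\phi)\big)\sqrt{-g}\,d^4x~,
\end{equation}
in the conventions of \cite{DY}, for an FLRW metric with lapse $n(t)$, spatial curvature $k$, and pre-gauged scale factor $a(t)=t$. The Lagrangian is
\begin{equation}
{\cal L}=-\frac tn(\phi+t\dot\phi)-nt\Big(\frac{t^2}{6}V-k\phi\Big)~.
\label{L}
\end{equation}
We set $\hbar=1$ and keep the DY normalization, apart from an overall sign which only conjugates the wave function. In terms of
\begin{equation}
x=\frac{t^2}{n^2}~,\qquad p=\frac12 n\phi~,
\end{equation}
we have $t\phi=2p\sqrt x$, and the first term of eq.(\ref{L}) is $p\dot x-\frac{d}{dt}(2xp)$. Thus $(x,p)$ is a canonical pair. For the family of potentials put forward in \cite{DY},
\begin{equation}
V=4\Lambda\phi+\lambda\phi^2+\gamma\phi^3~,\qquad\Lambda>0~,
\end{equation}
the Hamiltonian reads
\begin{equation}
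{\cal H}=A(t)p+\frac{2\lambda}{3}t^2p^2\sqrt x+\frac{4\gamma}{3}t\,xp^3~,
\label{H}
\end{equation}
where $A(t)=\frac43\Lambda t^3-2kt$. Following DY, states are normalized functions $\psi(x,t)$ on the whole $x$ axis, $p=-i\partial_x$, and
\begin{equation}
P_E(t)=\int_{-\infty}^0|\psi(x,t)|^2dx
\end{equation}
is the probability that spacetime is Euclidean ($n^2<0$). Initial data $\psi_0$ are given at some $t_0>0$.

DY treated $\lambda=\gamma=0$. For a Gaussian of width $\sigma$ they obtained
\begin{equation}
\ln P_E\simeq-\frac{\Lambda^2t^8}{18\sigma^2}~.
\label{DYlaw}
\end{equation}
Two matters were left open:

\noindent(i) The linear potential admits no constant $\phi\neq0$, and hence no general relativistic limit.

\noindent(ii) Eq.(\ref{DYlaw}) concerns one family of states. It does not say whether a better prepared universe could have $P_E=0$.

\medskip
\noindent\textbf{Avoidable Euclidean signature}\smallskip

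For $\lambda=\gamma=0$ the evolution is a rigid translation,
\begin{equation}
\psi(x,t)=\psi_0\big(x-\Delta(t)\big)~,\quad\Delta(t)=\int_{t_0}^tA\,dt'~.
\label{rigid}
\end{equation}
Since $\Delta$ is bounded below, any $\psi_0$ supported far enough to the right has $P_E\equiv0$. As it stands, the original model allows absolutely Lorentzian universes.

This changes if the anti-gravity regime $\phi<0$ is excluded, as DY advocated on classical grounds. We impose the exclusion on the quantum state by requiring that $\Phi(p)$, defined by
\begin{equation}
\psi(x)=\frac1{\sqrt{2\pi}}\int e^{ipx}\,\Phi(p)\,dp~,
\end{equation}
vanish for $p<0$. Expand such a state in eigenfunctions of $D=\frac12(xp+px)=i(p\partial_p+\frac12)$,
\begin{equation}
\Phi(p)=\frac1{\sqrt{2\pi}}\int\chi(\kappa)\,p^{-\frac12-i\kappa}d\kappa~,\quad\int|\chi|^2d\kappa=1~.
\end{equation}
For $x<0$ one has
\begin{equation}
\int_0^\infty\! e^{ipx}p^{-\frac12-i\kappa}dp=\Gamma(\tfrac12-i\kappa)\,e^{-\frac{i\pi}4-\frac{\pi\kappa}2}|x|^{-\frac12+i\kappa}.
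\end{equation}
Use $|\Gamma(\frac12-i\kappa)|^2=\pi/\cosh\pi\kappa$ and the Mellin-Plancherel formula, first for smooth compactly supported $\chi$ and then by continuity. The outcome is
\begin{equation}
\boxed{P_E=\Big\langle\frac1{1+e^{2\pi D}}\Big\rangle\geq\frac1{1+e^{2\pi\langle|D|\rangle}}}
\label{FD}
\end{equation}
The inequality follows on replacing $\kappa$ by $|\kappa|$ and applying Jensen's inequality. It is sharp, as one sees by concentrating $\chi$ near a positive value of $\kappa$.

Classically $D=\frac12\phi a^3H$, where $H$ is the Hubble rate. Thus $P_E>0$, and making it exponentially small requires a proportionally large rate of volume expansion. No Hamiltonian was used, so eq.(\ref{FD}) holds for any potential. It also holds when the state is entangled with other fields, for then $\chi$ is merely vector valued. The Mellin calculation is the familiar one behind the Unruh effect \cite{Unr} and tunneling through an inverted oscillator \cite{BV}. What is new here is its bearing on the signature.

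For time dependence we need the following classical facts \cite{PW,Ing,Koo}, which also underlie Khalfin's theorem on non-exponential decay \cite{Kha}. A hat denotes the unitary Fourier transform, with either sign convention.

\smallskip
\noindent\emph{Tail lemma.} (a) Let $f$ vanish on a half-line, with $0<\|f\|\leq1$, and let $T_f(s)=\int_s^\infty|\hat f|^2$. Then
\begin{equation}
\int_1^\infty\ln\frac1{T_f(s)}\,\frac{ds}{s^2}<\infty~,\qquad T_f(s)=e^{-o(s)}~.
\label{tail}
\end{equation}
(b) If $N\geq0$ is non-decreasing and $\int_1^\infty N\,ds/s^2<\infty$, there is a normalized $f$, compactly supported in $(0,\infty)$, with $T_f(s)=o(e^{-N(s)})$.

\smallskip
\noindent\emph{Proof.} (a) The Paley-Wiener theorem (Theorem XII of \cite{PW}) states that $\ln|\hat f|/(1+s^2)$ is integrable. Jensen's inequality gives $\ln T_f(s)\geq2\int_s^{s+1}\ln|\hat f|$, whence the first claim. The second follows from monotonicity, since $s^{-1}\ln(1/T_f(s))\leq\int_s^\infty\ln(1/T_f)\,ds'/s'^2\to0$.

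(b) Put $N_1=N+2\ln(1+s)$ and $s_j=\inf\{s\geq1:N_1(s)\geq j\}$ for $j=1,2,\dots$ Then $\sum1/s_j\leq\int_1^\infty N_1ds/s^2<\infty$. The product
\begin{equation}
\prod_j\frac{\sin(es/s_j)}{es/s_j}
\end{equation}
is therefore the characteristic function of a bounded sum of independent uniform variables. For $|s|\geq1$, at least $N_1(|s|)-1$ of its factors have modulus at most $1/e$, so it is $O(s^{-2}e^{-N(|s|)})$. Translate the corresponding density into $(0,\infty)$ and normalize it. $\square$

\smallskip
In the linear model, eq.(\ref{rigid}) gives $P_E(t)=T_{\Phi_0}(\Delta(t))$, where $\Phi_0$ is the initial momentum amplitude and $\Delta\simeq\frac13\Lambda t^4$. Let $M\geq0$ be non-decreasing. By the lemma, a state free of anti-gravity with $P_E\leq e^{-M(t)}$ at large $t$ exists if and only if
\begin{equation}
\int^\infty M(t)\,\frac{dt}{t^5}<\infty~.
\end{equation}
In particular, the law eq.(\ref{DYlaw}) is possible only because the Gaussian contains anti-gravitating components.

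\medskip
\noindent\textbf{Unavoidable Euclidean signature}\smallskip

We now drop the restriction $p>0$ and turn to the general relativistic limit. The Hamiltonian eq.(\ref{H}) is real for both signatures only if $\lambda=0$. The dilaton then moves in an effective potential with
\begin{equation}
V'_{eff}=\tfrac13(\phi V'-2V)=\tfrac13\phi(\gamma\phi^2-4\Lambda)~.
\end{equation}
For $\gamma>0$ there are stable minima at $\phi^2=4\Lambda/\gamma$, where the Einstein equations hold with $H^2=\frac43\Lambda$. So $\lambda=0$, $\gamma>0$ is the only choice in the DY family which has both a real Hamiltonian and a general relativistic limit. We adopt it from now on.

This theory is $f(R)\propto(R-4\Lambda)^{3/2}$ gravity, with $R=-{\cal R}$. Its classical integrability \cite{PTB} and similarity solutions of its Wheeler-DeWitt equation \cite{Pal} are known. Those works do not address signature probabilities.

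Introduce
\begin{equation}
\beta=\frac{4\gamma}3~,\quad\tau=\beta(t^2-t_0^2)~,\quad\mu=\frac{\sqrt3\,\Lambda}{4\gamma^{3/2}}~.
\end{equation}
Then $A\,dt=(\alpha\tau+\alpha_0)d\tau$, with $\alpha=2\Lambda/3\beta^2$ and $\alpha_0=(2\Lambda t_0^2-3k)/3\beta$, and $\alpha\sqrt\tau/t\to\mu$.

Hamilton's equations say that $v=p^{-2}-\tau$ is conserved and that $q=\frac12x|p|^3$ obeys $\dot q=\frac12A|p|^3$. Hence $q=\mu t+q_\infty+O(1/t)$, and
\begin{equation}
\phi^2=\frac{4\Lambda}\gamma\Big(1+\frac{q_\infty}{\mu t}+O(t^{-2})\Big)~.
\label{classical}
\end{equation}
Every orbit with $p\neq0$ approaches the de Sitter vacuum. Roughly, it is still Euclidean at time $t$ if $q_\infty<-\mu t$. This is only a guide to the quantum result, which we now derive.

Since ${\cal H}$ is linear in $x$, all real Hermitian orderings of $xp^3$ give $i(p^3\partial_p+\frac32p^2)$. Under the unitary change of variable $F(z)=z^{-1}\Phi(1/z)$, the Schr\"odinger equation becomes
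\begin{equation}
\partial_tF+\frac{\beta t}z\Big(\partial_z-\frac1{2z}\Big)F=-\frac{iA}zF~.
\end{equation}
Integration along characteristics gives, for $|z|>\sqrt\tau$,
\begin{eqnarray}
&&F(z,t)=\sqrt{\frac z{z_0}}\,e^{-iS}F_0(z_0)~,\quad z_0=z\sqrt{1-\frac\tau{z^2}}~,\nonumber\\
&&S=\int_0^\tau\frac{\alpha u+\alpha_0}{z_u}\,du~,\quad z_u=z_0\sqrt{1+\frac u{z_0^2}}~.
\label{sol}
\end{eqnarray}
This part of the wave function already carries the full norm. Conservation of probability therefore forces
\begin{equation}
F(z,t)=0\quad\text{for}\quad|z|<\sqrt\tau~.
\label{gap}
\end{equation}
Eqs.(\ref{sol},\ref{gap}) are the unique norm preserving evolution. It is isometric but not onto. The characteristics inside the gap belong to geometries which turn around at a radius larger than $t_0$, and which were absent from the initial state.

By eq.(\ref{gap}), the momentum is confined to $|p|\leq\tau^{-1/2}$. The function $\psi(x,t)$ is thus entire in $x$ and cannot vanish on a half-line. For \emph{every} state,
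\begin{equation}
\boxed{0<P_E(t)<1\quad\text{for all }t>t_0}
\end{equation}

To find the rate, write the initial state in the variable $v$,
\begin{equation}
f_\pm(v)=\frac{\Phi_0(\pm v^{-1/2})}{\sqrt2\,v^{3/4}}\quad(v>0)~,
\end{equation}
with $f_\pm=0$ for $v<0$, so that $\|f_+\|^2+\|f_-\|^2=1$. Define
\begin{equation}
T_\pm(s)=\frac1{2\pi}\int_s^\infty ds'\,\Big|\int f_\pm(v)e^{\pm is'v}dv\Big|^2
\end{equation}
and $T=T_++T_-$. Since $q$ acts as $\mp i\partial_v$ on $f_\pm$, the function $T(s)$ measures the initial weight of $q<-s$. It obeys eq.(\ref{tail}). Our main result is that it controls the signature.

\smallskip
\noindent\emph{Theorem.} Fix $0<\mu_-<\mu<\mu_+$. There is a constant $C$ such that, for all sufficiently large $t$,
\begin{equation}
\boxed{C^{-1}\,T(\mu_+t)\leq P_E(t)\leq C\,T(\mu_-t)}
\label{main}
\end{equation}
The lower bound holds for every state. The upper bound holds whenever $\Phi_0$ vanishes in a neighborhood of $p=0$. The constant and the threshold in $t$ may depend on the state and on $\mu_\pm$.

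\smallskip
The proof occupies the next section. Three consequences follow at once.

\noindent(i) $P_E(t)\to0$ for every state. Indeed, the states covered by the upper bound are dense, the evolution is isometric, and $\sqrt{P_E}$ is a Lipschitz function of the state.

\noindent(ii) By the lower bound and part (a) of the tail lemma, every state obeys
\begin{equation}
\int^\infty\ln\frac1{P_E(t)}\,\frac{dt}{t^2}<\infty~,\qquad P_E(t)=e^{-o(t)}~.
\label{universal}
\end{equation}

\noindent(iii) This restriction is the best possible. Given a non-decreasing $M\geq0$ with $\int^\infty M\,dt/t^2<\infty$, take $f_-=0$, and take $f_+$ from part (b) of the lemma with $N(s)=M(2s/\mu)$. The upper bound with $\mu_-=\mu/2$ gives $P_E=o(e^{-M})$. Together with (ii), a state with $P_E\leq e^{-M(t)}$ at large $t$ exists if and only if
\begin{equation}
\boxed{\int^\infty M(t)\,\frac{dt}{t^2}<\infty}
\end{equation}
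For example, $e^{-t/\ln^2t}$ can be achieved, even without anti-gravity, whereas $e^{-t/\ln t}$ cannot be achieved at all.

\medskip
\noindent\textbf{From $T(s)$ to $P_E(t)$}\smallskip

Let $\HH\subset L^2(\mathbb R)$ be the Hardy space of the upper half plane. A state lives on $x>0$ exactly when $\Phi$ is a Hardy function of the lower half $p$-plane. As Hardy spaces are M\"obius covariant, this means $F\in\HH$. Therefore
\begin{eqnarray}
\sqrt{P_E(t)}&=&\dist\big(F(\cdot,t),\HH\big)~,\nonumber\\
\sqrt{T_+(s)}&=&\dist\big(e^{isv}f_+,\HH\big)~.
\end{eqnarray}
The first distance is taken in the variable $z$ and the second in $v=z^2-\tau$. For $z>\sqrt\tau$ the two functions are related by
\begin{equation}
F(z,t)=\sqrt{2z}\;e^{-iS}f_+(v)~.
\label{link}
\end{equation}
The Schr\"odinger equation in $x$-space is real, so $\bar\psi$ is a solution with the same $P_E$ and with $T_\pm$ interchanged. It suffices to treat $T_+$.

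We use two standard facts \cite{Gar}. The first is duality,
\begin{equation}
\dist(U,\HH)=\sup_{h\in\HH,\ \|h\|\leq1}\Big|\int_{\mathbb R}Uh\Big|~.
\label{dual}
\end{equation}
The second is a case of Carleson's embedding theorem. If $\Gamma$ is an arc in the upper half plane along which both coordinates are monotone, then
\begin{equation}
\int_\Gamma|h|^2|d\zeta|\leq C_0\|h\|^2\qquad(h\in\HH)
\label{carl}
\end{equation}
with an absolute constant $C_0$. All contour integrals below are thus continuous in their Hardy functions. When shifting contours we may take these functions to be rational and vanishing at infinity. The letters $C,c$ denote positive constants independent of $t$.

The next estimate is a two-constants argument, in the spirit of Beurling's work on quasianalyticity \cite{Koo}.

\smallskip
\noindent\emph{Gap lemma.} Let $\|U\|\leq1$, and let $U$ vanish on $(b-\ell,b+\ell)$. Let $G$ be its projection on $\HH$, and $d=\|U-G\|$. For $s>0$, with $\epsilon=\max(d,e^{-\pi s\ell/2})$,
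\begin{equation}
\int_0^\infty|G(b+iy)|^2e^{-2sy}dy\leq2C_0\,\epsilon^2~.
\end{equation}

\noindent\emph{Proof.} Let $\omega$ be the harmonic measure of the complement of the gap, and let $W$ be analytic with $|W|=\epsilon^\omega$. On the real axis $|W|$ equals $1$ in the gap and $\epsilon$ outside it, so $\|GW\|^2\leq d^2+\epsilon^2\leq2\epsilon^2$. On the vertical line,
\begin{equation}
\omega(b+iy)=\frac2\pi\arctan\frac y\ell\leq\frac{2y}{\pi\ell}~,
\end{equation}
so $|W|\geq e^{-sy}$. Apply eq.(\ref{carl}) to $GW$. $\square$

\smallskip
\noindent\emph{The phase.} For $\im v\geq0$, both $z_0=\sqrt v$ and $z=\sqrt{v+\tau}$ lie in the closed first quadrant. The integral in eq.(\ref{sol}) is
\begin{eqnarray}
S&=&\alpha S_1+2\alpha_0(z-z_0)~,\nonumber\\
S_1&=&2\tau z-\tfrac43(z^3-z_0^3)~.
\end{eqnarray}
Since $dz_0/dz=z/z_0$ and $|z-z_0|\leq|z+z_0|$,
\begin{equation}
\frac{dS_1}{dz}=-2(z-z_0)^2~,\qquad\Big|\frac{dS_1}{dz}\Big|\leq2\tau~.
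\label{dS}
\end{equation}
Note also that $|\im S_1|\leq\frac43$ for real $v\geq-1$.

\smallskip
\noindent\emph{The lower bound.} Let $b=\sqrt{\tau-1}$, and consider the quadrant $\re z\geq b$, $\im z\geq0$. There $\im v\geq2b\im z$ and $-\re v\leq1+(\im z)^2$. Integrating eq.(\ref{dS}) vertically from the real axis gives
\begin{equation}
|\im S_1|\leq\frac43+\frac\tau b\im v~.
\end{equation}
Moreover $(\im z_0)^2\leq\im v+\max(0,-\re v)$, so that $|\im(z-z_0)|\leq C(1+\im v)$. Since $\alpha\tau/(bt)\to\mu$, the function $m=e^{iS+i\mu_+tv}$ satisfies
\begin{equation}
|m|\leq Ce^{-\delta t\im v}~,\qquad\delta=\tfrac12(\mu_+-\mu)~,
\end{equation}
throughout the quadrant once $t$ is large.

Take $h\in\HH$ with $\|h\|\leq1$, and set $\tilde h(z)=\sqrt{2z}\,h(z^2-\tau)$, so that $|\tilde h|^2|dz|=|h|^2|dv|$. By eqs.(\ref{gap},\ref{link}),
\begin{equation}
\int e^{i\mu_+tv}f_+h\,dv=\int_b^\infty Fm\tilde h\,dz~.
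\end{equation}
Replacing $F$ by its projection $G$ on $\HH$ changes the right side by at most $C\sqrt{P_E}$. Now rotate the contour to $z=b+iy$, $y>0$. The image of this line in the $v$-plane is a monotone arc of a parabola, so $\tilde h$ has norm at most $\sqrt{C_0}$ on it. On the same line $|m|\leq Ce^{-sy}$, with $s=2\delta tb$.

The function $F$ vanishes within a distance $\ell=\sqrt\tau-b\geq1/(2\sqrt\tau)$ of $b$, and $s\ell\geq\delta t/2$. The gap lemma and the Schwarz inequality bound the rotated integral by $C(\sqrt{P_E}+e^{-\pi\delta t/4})$. Taking the supremum over $h$, and adding the same bound for $T_-$, we obtain
\begin{equation}
T(\mu_+t)\leq C\big(P_E(t)+e^{-ct}\big)~.
\end{equation}
By eq.(\ref{tail}), the term $e^{-ct}$ is negligible compared with the left side. This proves the lower bound.

\smallskip
\noindent\emph{The upper bound.} By assumption, $f_\pm$ are supported in some interval $[0,v_*]$. Let $Q$ be the rectangle $-1\leq\re v\leq v_*+1$, $0\leq\im v\leq1$. On $Q$, eq.(\ref{dS}) gives $dS_1/dv=-(z-z_0)^2/z=-\sqrt\tau+O(1)$. Hence
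\begin{equation}
\im S=-\alpha\sqrt\tau\,\im v+O(1)
\label{ImS}
\end{equation}
uniformly on $Q$. This time put $m=e^{-iS-i\mu_-tv}$. For large $t$ it obeys $|m|\leq Ce^{-\delta t\im v}$ on $Q$, with $\delta=\frac12(\mu-\mu_-)$.

Take $h\in\HH$ with $\|h\|\leq1$, now a function of $z$, and set $\tilde h(v)=h(z)/\sqrt{2z}$. With $U=e^{i\mu_-tv}f_+$,
\begin{equation}
\int_0^\infty Fh\,dz=\int_{-1}^{v_*+1}Um\tilde h\,dv~.
\end{equation}
Replace $U$ by its projection $G$ on $\HH$, at a cost of at most $C\sqrt{T_+(\mu_-t)}$, and move the contour to the other three sides of $Q$. Their images in the $z$-plane are monotone arcs of hyperbolas, so $\tilde h$ has bounded norm on them.

The top side contributes at most $Ce^{-\delta t}$. On the vertical sides the gap lemma applies with $\ell=1$ and $s=\delta t$, because $U$ vanishes on $(-2,0)$ and on $(v_*,v_*+2)$. The part of $F$ at $z<0$ is handled by conjugation. Eq.(\ref{dual}) now gives
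\begin{equation}
P_E(t)\leq C\big(T(\mu_-t)+e^{-ct}\big)~,
\end{equation}
and eq.(\ref{tail}) again removes the last term. $\square$

\medskip
\noindent\textbf{The Gaussian packet revisited}\smallskip

Let us start the universe in the DY state
\begin{equation}
\psi_0\propto\exp\Big(-\frac{(x-x_0)^2}{4\sigma^2}+i\eta(x-x_0)\Big)~.
\end{equation}
With $\nu=2\sigma^2\eta-ix_0$, we have
\begin{equation}
F_0\propto\frac1{z_0}e^{-\frac{\sigma^2}{z_0^2}+\frac\nu{z_0}}~,\quad f_+\propto v^{-\frac34}e^{-\frac{\sigma^2}v+\frac\nu{\sqrt v}}~.
\end{equation}

\noindent\emph{From below.} In $\int f_+e^{isv}dv$, rotate the contour to $v=\sigma s^{-1/2}e^{i\pi/4}w$, $w>0$. Put $\rho=\sigma\sqrt s$, $\nu'=\nu e^{-i\pi/8}/\sigma$ and $Y=\sqrt\rho\,(w^{1/2}-w^{-1/2})$. The exponent becomes
\begin{equation}
-e^{-\frac{i\pi}4}(2\rho+Y^2)+\nu'\sqrt\rho+\nu'\sqrt\rho\,(w^{-\frac12}-1)~.
\end{equation}
Its last term is bounded in modulus by $|\nu'Y|$, and tends to $-\nu'Y/2$ as $s\to\infty$ at fixed $Y$. The Jacobian $\sqrt\rho\,w^{-3/4}dw/dY$ is bounded by $2$ and tends to $1$. By dominated convergence, the $Y$-integral tends to a non-zero Gaussian integral. Consequently
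\begin{equation}
\ln T_+(s)=-\sigma\sqrt{8s}+O(s^{1/4})~,
\end{equation}
and eq.(\ref{main}) gives $\ln P_E\geq-(1+o(1))\,\sigma\sqrt{8\mu_+t}$.

\smallskip
\noindent\emph{From above.} The Gaussian does not vanish near $p=0$, so a separate contour is needed. Let $z_0$ run from $0$ along $\arg z_0=\pi/8$ to $|z_0|=2\sqrt\tau$, then along that circle to $\arg z_0=7\pi/8$, and then straight back to $0$. Between this contour and the real axis, eq.(\ref{sol}) is analytic, tends to zero as $z_0\to0$, and is $O(1/z)$ at infinity. The image of the contour in the $z$-plane is $\sqrt\tau$ times a fixed curve made of finitely many monotone arcs. Eqs.(\ref{dual},\ref{carl}) therefore yield
\begin{equation}
P_E\leq C\int|F_0(z_0)|^2e^{2\im S}\,|dz_0|
\label{contour}
\end{equation}
along the contour. As $\im S$ is invariant under $z_0\to-\bar z_0$, the two rays obey the same estimates. On the right ray write $v=re^{i\pi/4}$.

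For $r\leq1$ use eq.(\ref{ImS}). For any $0<\sigma_-<\sigma$, this piece contributes at most
\begin{equation}
C\int_0^1e^{-\sqrt2\,(\sigma_-^2/r+\mu_-tr)}dr\leq Ce^{-\sigma_-\sqrt{8\mu_-t}}~.
\end{equation}
On the rest of the contour we use the integral form of $S$, in which $-\im(1/z_u)\geq0$ and $|z_u|\geq1$. The bounded range of $u$ where $\alpha u+\alpha_0<0$, if there is one, contributes $O(1)$. For $1\leq r\leq4\tau$,
\begin{equation}
-\im\frac1{z_u}\geq\frac{\im v}{2|v+u|^{3/2}}\geq\frac c{\tau^{3/2}}~.
\end{equation}
On the circle, $|z_u|\leq\sqrt{5\tau}$ and $|\arg(z_u/z_0)|\leq\frac12\arcsin\frac14<\frac\pi8$, so $-\im(1/z_u)\geq c/\sqrt\tau$. In both cases the range $\tau/2<u<\tau$ gives $\im S\leq C-ct$. Since $F_0$ is bounded on these pieces and their length is $O(t)$, they contribute $O(te^{-ct})$ to eq.(\ref{contour}).

Letting $\sigma_-\to\sigma$ and $\mu_\pm\to\mu$, the two bounds meet:
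\begin{equation}
\boxed{\lim_{t\to\infty}\frac{\ln P_E(t)}{\sqrt t}=-\sigma\sqrt{8\mu}}
\label{gauss}
\end{equation}
This replaces eq.(\ref{DYlaw}) for every $\gamma>0$, however small. The limits $t\to\infty$ and $\gamma\to0$ do not commute. The role of the width is also reversed, since narrowing the initial packet in $x$ now slows the late decay.

\medskip
\noindent\textbf{Summary table}\smallskip

The table compares the three settings. The fourth row gives the condition under which some state reaches $P_E\leq e^{-M(t)}$.
{\footnotesize
\begin{equation*}
\begin{array}{c|c|c|c}
&\text{DY model}&\text{DY, }p>0&\text{Cubic model}\\\hline
\text{GR limit}&\text{No}&\text{No}&\text{Yes}\\\hline
\text{States}&\text{All}&\text{Restricted}&\text{All}\\\hline
P_E=0&\text{Possible}&\text{Impossible}&\text{Impossible}\\\hline
\text{Condition}&\text{None}&\int^\infty\!\frac{M}{t^5}<\infty&\int^\infty\!\frac{M}{t^2}<\infty\\\hline
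\text{Gaussian }\ln P_E&-\frac{\Lambda^2t^8}{18\sigma^2}&\text{Excluded}&-\sigma\sqrt{8\mu t}
\end{array}
\end{equation*}}%
Here $P_E=0$ refers to times $t>t_0$, and the first entry of the last row is the result of \cite{DY}.

These are statements about a mini superspace. They rest on the DY choice of clock, on their identification of $x<0$ (where also $\phi^2<0$) with Euclidean signature, and on conservation of probability. The cubic dilaton has mass squared $2H^2$, which accounts for the $1/t$ mode in eq.(\ref{classical}) and is too light for a realistic late universe. We have not determined the decay law for other potentials or in the presence of inhomogeneities, where only the kinematical relation eq.(\ref{FD}) remains available.

Within the cubic model the question of the title is settled. The term which stabilizes Newton's constant also confines the momentum conjugate to $t^2/n^2$ to a bounded interval. Every universe becomes Lorentzian with a probability tending to one, none becomes absolutely Lorentzian, and the Euclidean remainder outlasts every exponential of the scale factor.

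\end{document}
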